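\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{microtype}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\relint}{\operatorname{relint}}
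\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Vaaler's Theorem for Intrinsic Volumes and Ridges]{A Sharp Extension of Vaaler's Theorem to All Intrinsic Volumes and to Ridges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Karasev and Zwierzy\'nski showed that the cube $[-1,1]^n$ has the least volume and the least surface area among the convex polytopes $P\subset\R^n$ which contain the origin in their interior and whose faces of codimension $k$ span affine subspaces at distance at least $\sqrt k$ from it. We prove the same for every intrinsic volume:
$$
  V_j(P)\geqslant 2^j\binom nj,\qquad 1\leqslant j\leqslant n,
$$
with equality only for the cube. In fact, the quotient of the two sides is nondecreasing in $j$. In particular, coordinate sections minimize the mean width and all other intrinsic volumes among the $n$-dimensional linear sections of $[-1,1]^N$. The proof reads the face-distance assumptions as a wave inequality for the squared distance to the dilates of $P$, and averages it over the skeleta of the normal fan. Combining the result with an inequality for spherical triangles, we also prove Zwierzy\'nski's ridge-skeleton conjecture in every dimension $n\geqslant3$.
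\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\noindent Write $Q_N=[-1,1]^N$. By a theorem of Vaaler \cite{Vaaler}, every $n$-dimensional linear subspace $L\subset\R^N$ satisfies
$$
  \vol_n(Q_N\cap L)\geqslant 2^n.
$$
Karasev \cite{Karasev}, adapting a method of Rogers \cite{Rogers}, showed that only one property of the section matters here. Call a compact convex polytope $P\subset\R^n$ \emph{admissible} if $0\in\operatorname{int}P$ and
\begin{equation}\label{eq:face-distance}
  \dist(0,\aff F)\geqslant\sqrt{\codim F}
\end{equation}
for every nonempty face $F$. Linear sections of cubes are admissible, and all admissible polytopes have volume at least $2^n$ \cite[Theorem~1.1]{Karasev}. Their surface area is at least $n2^n$. This was conjectured for cube sections by Ivanov, proved for $n=2,3$ by Karasev \cite[Theorem~1.2]{Karasev}, and proved for all $n$ by Zwierzy\'nski \cite[Theorem~1.1]{Zwierzynski}. The dual counterpart of Vaaler's theorem, for projections of the cross-polytope, was obtained by Ivanov \cite{Ivanov} by summing Gaussian angles over a fan.

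Volume and half the surface area are the last two of the intrinsic volumes $V_0=1,V_1,\ldots,V_n$. These are defined by Steiner's formula
\begin{equation}\label{eq:steiner}
  \vol_n(P+r\B^n)=\sum_{j=0}^n\kappa_{n-j}V_j(P)\,r^{n-j},
\end{equation}
where $\B^k$ is the Euclidean unit ball in $\R^k$ and $\kappa_k$ is its volume. The functional $V_1$ is proportional to the mean width, and $V_j(Q_n)=2^j\binom nj$. The Alexandrov--Fenchel inequalities bound $V_1,\ldots,V_{n-2}$ from below in terms of the surface area, but they are tight for balls and do not yield the values of the cube. We are not aware of an earlier sharp bound for $1\leqslant j\leqslant n-2$, even for cube sections.

The following theorem covers the whole range.

\begin{theorem}\label{thm:main}
Let $n\geqslant1$, and let $P\subset\R^n$ be an admissible polytope. Then
\begin{equation}\label{eq:chain}
  1\leqslant\frac{V_1(P)}{V_1(Q_n)}\leqslant\frac{V_2(P)}{V_2(Q_n)}
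  \leqslant\cdots\leqslant\frac{V_n(P)}{V_n(Q_n)}.
\end{equation}
In particular,
\begin{equation}\label{eq:main}
  V_j(P)\geqslant2^j\binom nj,\qquad j=1,\ldots,n.
\end{equation}
Equality holds in \eqref{eq:main} for some $j$ if and only if $P$ is the image of $Q_n$ under an orthogonal map.
\end{theorem}

The cases $j=n$ and $j=n-1$ of \eqref{eq:main} are the theorems of Karasev and Zwierzy\'nski. Neither is used in the proof.

\begin{corollary}\label{cor:cube}
Let $1\leqslant j\leqslant n\leqslant N$, and let $L\subset\R^N$ be an $n$-dimensional linear subspace. Then $V_j(Q_N\cap L)\geqslant2^j\binom nj$, with equality if and only if $L$ is a coordinate subspace.
\end{corollary}

Another way to go beyond surface area is to consider the total measure $\Phi_j(P)$ of the $j$-dimensional faces. Zwierzy\'nski showed that the cube does not always minimize $\Phi_j$, and conjectured that it does for ridges, that is, for $j=n-2$ \cite[Proposition~5.1 and Conjecture~5.2]{Zwierzynski}. For $n=3$ this follows from the theorem of Besicovitch and Eggleston \cite{BesicovitchEggleston} on polyhedra containing a ball. In higher dimensions, he verified the conjecture for two special classes and proved a general bound of order $2^nn^{3/2}$ \cite[Propositions~5.3 and~5.4]{Zwierzynski}. Our second theorem confirms the conjecture.

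\begin{theorem}\label{thm:ridge}
Let $n\geqslant3$, and let $P\subset\R^n$ be an admissible polytope. Then
$$
  \Phi_{n-2}(P)\geqslant2^n\binom n2,
$$
with equality if and only if $P$ is the image of $Q_n$ under an orthogonal map.
\end{theorem}

The proofs use no decomposition into flag simplices. They have four steps.

\begin{enumerate}[(i)]
  \item Put a Gaussian measure on the normal cone of each $m$-dimensional face, and weight it by the volume of the face. The sum $\mu_m$ of these measures has mass $V_m(P)$, and the integral of the support function is a multiple of $V_{m+1}(P)$. Integration by parts against $\mu_m$ produces no boundary terms.
  \item Condition \eqref{eq:face-distance} says exactly that $u(y,t)=\frac12\dist(y,tP)^2$ satisfies
  $$
    \partial_t^2u\geqslant\Delta_yu
  $$
  almost everywhere. For the cube, $u$ solves the wave equation.
  \item Hence $U(t)=\int u(y,t)\dd\mu_m(y)$ satisfies $U''+tU'-2U\geqslant0$. Integrating against a positive solution of the adjoint equation compares $U'(0)$ with $U(0)$, and thus $V_{m+1}(P)$ with $V_m(P)$.
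  \item For the ridges, we differentiate a suitable combination of $\Phi_{n-2}$ and $V_{n-2}$ along the inner parallel bodies of $P$. An inequality for spherical triangles bounds the derivative from below by $24V_{n-3}$. Theorem~\ref{thm:ridge} then follows from the bounds for $V_{n-2}$ and $V_{n-3}$.
\end{enumerate}

\section{From intrinsic volumes to Gaussian measures}\label{sec:fan}

\noindent In this section and the next, $P\subset\R^n$ is any polytope with $0\in\operatorname{int}P$, and $h_P(y)=\max_{x\in P}\ip xy$ is its support function. Faces are nonempty, $P$ counts as a face, and $\cF_j(P)$ is the set of $j$-dimensional faces. Thus $\Phi_j(P)=\sum_{F\in\cF_j(P)}\cH^j(F)$.

For a face $F$, let $\lin F$ be the direction space of $\aff F$. Put $E_F=(\lin F)^\perp$, let $p_F$ be the orthogonal projection onto $E_F$, and let $\gamma_F$ be the standard Gaussian probability measure on $E_F$. The projection $p_F$ maps $F$ to a single point $b_F$, and $|b_F|=\dist(0,\aff F)$. The normal cone
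$$
  N(F)=\{y\in\R^n:\ip xy=h_P(y)\text{ for all }x\in F\}
$$
is full-dimensional in $E_F$, and $h_P(y)=\ip{b_F}y$ for $y\in N(F)$. We use the classical external-angle formula \cite[Section~4.2]{Schneider}
\begin{equation}\label{eq:external}
  V_m(P)=\sum_{F\in\cF_m(P)}\cH^m(F)\,\gamma_F(N(F)).
\end{equation}

Write $F\prec G$ if $F$ is a facet of the face $G$, and let $\nu_{F,G}\in\lin G$ be the outer unit normal of $G$ at $F$. The facets of $N(F)$ are the cones $N(G)$ with $G\succ F$, and $\nu_{F,G}$ is the \emph{inner} unit normal of $N(F)$ at $N(G)$ within $E_F$. If $\dim G=m+1$, the divergence theorem on $G$ gives Minkowski's relations
\begin{equation}\label{eq:minkowski}
  \sum_{F\prec G}\cH^m(F)\,\nu_{F,G}=0,
  \qquad
  \sum_{F\prec G}\cH^m(F)\ip{b_F}{\nu_{F,G}}=(m+1)\cH^{m+1}(G).
\end{equation}

For $0\leqslant m\leqslant n-1$, define a measure on $\R^n$ by
$$
  \mu_m=\sum_{F\in\cF_m(P)}\cH^m(F)\,\gamma_F|_{N(F)}.
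$$
In particular, $\mu_0$ is the standard Gaussian measure $\gamma_n$ on $\R^n$. Polar coordinates in each cone and \eqref{eq:external} give
\begin{equation}\label{eq:second-moment}
  \int|y|^2\dd\mu_m(y)=(n-m)V_m(P).
\end{equation}

Let $X:\R^n\to\R^n$ be continuous and piecewise affine, with finitely many polyhedral pieces. For $F\in\cF_m(P)$ and $y\in\relint N(F)$, let $\Div_mX(y)$ be the divergence at $y$ of the vector field $p_FX|_{E_F}$ on $E_F$. It is defined $\mu_m$-almost everywhere.

For $m=0$, identity \eqref{eq:stein} below is Stein's formula \cite{Stein}. It persists for $m>0$ because of the first relation in \eqref{eq:minkowski}, which is the balancing condition for McMullen's weights \cite{McMullen}. Identity \eqref{eq:first-moment} is a Gaussian form of Minkowski's integral formula.

\begin{lemma}[Integration by parts on the normal fan]\label{lem:stein}
For $0\leqslant m\leqslant n-1$ and $X$ as above,
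\begin{equation}\label{eq:stein}
  \int\ip{X(y)}y\dd\mu_m(y)=\int\Div_mX\dd\mu_m.
\end{equation}
Moreover,
\begin{equation}\label{eq:first-moment}
  \int h_P\dd\mu_m=\frac{m+1}{\sqrt{2\pi}}\,V_{m+1}(P).
\end{equation}
\end{lemma}

\begin{proof}
Fix $F\in\cF_m(P)$. The divergence theorem on $N(F)$, applied to the rapidly decreasing Lipschitz field $(2\pi)^{-(n-m)/2}e^{-|y|^2/2}p_FX(y)$, gives
$$
  \int_{N(F)}\bigl(\ip Xy-\Div_mX\bigr)\dd\gamma_F
  =\frac1{\sqrt{2\pi}}\sum_{G\succ F}\int_{N(G)}\ip X{\nu_{F,G}}\dd\gamma_G.
$$
(For $m=n-1$, the only $G$ is $P$, and $\gamma_P$ is the unit mass at the origin.) Multiply by $\cH^m(F)$ and sum over $F$. The terms belonging to a fixed $G$ cancel by the first relation in \eqref{eq:minkowski}. This proves \eqref{eq:stein}.

For the constant field $X=b_F$, the displayed formula reads
$$
  \int_{N(F)}h_P\dd\gamma_F
  =\frac1{\sqrt{2\pi}}\sum_{G\succ F}\ip{b_F}{\nu_{F,G}}\,\gamma_G(N(G)).
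$$
Sum these identities with the same weights. The second relation in \eqref{eq:minkowski} and formula \eqref{eq:external} give \eqref{eq:first-moment}.
\end{proof}

\section{A differential inequality for the distance to dilates}\label{sec:wave}

\noindent We apply Lemma~\ref{lem:stein} to the nearest-point map $\Pi_{tP}$ of $tP$. Combining Stein's formula with the divergence of such a map is a familiar device in statistics \cite{MeyerWoodroofe}, and metric projections are used to study the Gaussian width in \cite{PathakZhivotovskiy}. The additional observation here is that \eqref{eq:face-distance} compares this divergence with a derivative in $t$.

For $y\in\R^n$ and $t\geqslant0$, put
$$
  X_t(y)=y-\Pi_{tP}(y),
  \qquad
  g(y,t)=h_P(X_t(y)),
  \qquad
  U_m(t)=\frac12\int|X_t|^2\dd\mu_m.
$$
For a face $G$, let
$$
  \delta_G=|b_G|^2-\codim G.
$$
Thus $P$ is admissible if and only if $\delta_G\geqslant0$ for all $G$.

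\begin{lemma}[Averaged wave inequality]\label{lem:wave}
The function $U_m$ has a Lipschitz derivative on $[0,\infty)$, both $U_m$ and $U_m'$ tend to zero at infinity, and
\begin{equation}\label{eq:initial}
  U_m(0)=\frac{n-m}2\,V_m(P),
  \qquad
  U_m'(0)=-\frac{m+1}{\sqrt{2\pi}}\,V_{m+1}(P).
\end{equation}
Put $\sigma_m=U_m''+tU_m'-2U_m$. If $P$ is admissible, then $\sigma_m\geqslant0$ almost everywhere. For $m=0$ and almost every $t>0$,
\begin{equation}\label{eq:sigma-zero}
  \sigma_0(t)=\sum_G\delta_G\,\gamma_n\bigl(tG+N(G)\bigr),
\end{equation}
where the sum is over all faces of $P$.
\end{lemma}

\begin{proof}
For $t>0$, the sets $tG+N(G)$ are $n$-dimensional polyhedra which cover $\R^n$ and have disjoint interiors. If $y=tx+z$ with $x\in G$ and $z\in N(G)$, then $\Pi_{tP}(y)=tx$ and $X_t(y)=z$. The closed polyhedral cones
$$
  C_G=\{(y,t):t\geqslant0,\ y\in tG+N(G)\}
$$
cover $\R^n\times[0,\infty)$, and on $C_G$ we have
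\begin{equation}\label{eq:cell}
  X_t(y)=p_Gy-tb_G,
  \qquad
  g(y,t)=\ip{b_G}{X_t(y)}=\ip{b_G}y-t|b_G|^2.
\end{equation}
Thus $X$ and $g$ are continuous and piecewise linear in $(y,t)$, hence Lipschitz. It also follows from \eqref{eq:cell} that
\begin{equation}\label{eq:euler}
  \partial_t\,\tfrac12|X_t(y)|^2=-g(y,t),
  \qquad
  \ip{X_t(y)}y=|X_t(y)|^2+tg(y,t).
\end{equation}
By Fubini's theorem, $U_m'=-\int g\dd\mu_m$. This function is Lipschitz, and $U_m''=-\int\partial_tg\dd\mu_m$ almost everywhere.

Since $X_0(y)=y$, the values \eqref{eq:initial} are given by \eqref{eq:second-moment} and \eqref{eq:first-moment}. Since $0\in\operatorname{int}P$, we have $|X_t(y)|\leqslant|y|$, and $X_t(y)=0$ for large $t$. Dominated convergence gives the limits at infinity.

By \eqref{eq:euler} and \eqref{eq:stein},
$$
  2U_m(t)-tU_m'(t)=\int\ip{X_t(y)}y\dd\mu_m(y)=\int\Div_mX_t\dd\mu_m.
$$
Consequently, for almost every $t$,
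\begin{equation}\label{eq:sigma}
  \sigma_m(t)=\int\bigl(-\partial_tg-\Div_mX_t\bigr)\dd\mu_m.
\end{equation}

Fix $F\in\cF_m(P)$. The finitely many polyhedra $C_G\cap(E_F\times\R)$ cover $E_F\times[0,\infty)$. Hence almost every point $(y,t)$ of $N(F)\times(0,\infty)$ lies in the interior, relative to $E_F\times\R$, of one of them. At such a point we may differentiate \eqref{eq:cell} along $E_F\times\R$, and we obtain
$$
  -\partial_tg=|b_G|^2,
  \qquad
  \Div_mX_t=\tr(p_Fp_G)\leqslant\tr p_G=\codim G.
$$
The integrand in \eqref{eq:sigma} is therefore at least $\delta_G$, which is nonnegative if $P$ is admissible. For $m=0$, the projection $p_F$ is the identity and the integrand equals $\delta_G$. This gives \eqref{eq:sigma-zero}.
\end{proof}

The differential inequality can be integrated explicitly.

\begin{proposition}[Deficit formula]\label{prop:deficit}
Let $\psi(t)=\int_0^\infty s^2e^{-st-s^2/2}\dd s$. For $0\leqslant m\leqslant n-1$,
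\begin{equation}\label{eq:deficit}
  (m+1)V_{m+1}(P)-2(n-m)V_m(P)=2\int_0^\infty\psi(t)\sigma_m(t)\dd t.
\end{equation}
\end{proposition}

\begin{proof}
We have $\psi(0)=\sqrt{\pi/2}$ and $\psi'(0)=-2$, and the functions $\psi$, $\psi'$, $t\psi$ are bounded on $[0,\infty)$. Integrating $\partial_s\bigl(s^3e^{-st-s^2/2}\bigr)$ over $s>0$ gives
$$
  3\psi+t\psi'-\psi''=0.
$$
Therefore, almost everywhere,
$$
  \bigl(\psi U_m'-\psi'U_m+t\psi U_m\bigr)'
  =\psi U_m''+t\psi U_m'+(\psi+t\psi'-\psi'')U_m=\psi\sigma_m.
$$
The function being differentiated is locally Lipschitz and tends to zero at infinity. Hence, by \eqref{eq:initial},
$$
  \int_0^\infty\psi\sigma_m\dd t
  =-\sqrt{\frac\pi2}\,U_m'(0)-2U_m(0)
  =\frac{m+1}2V_{m+1}(P)-(n-m)V_m(P).
$$
\end{proof}

\section{Proof of the main theorem and its corollaries}\label{sec:global}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\psi>0$, Lemma~\ref{lem:wave} and Proposition~\ref{prop:deficit} give
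$$
  \frac{V_{m+1}(P)}{V_m(P)}\geqslant\frac{2(n-m)}{m+1}=\frac{V_{m+1}(Q_n)}{V_m(Q_n)},
  \qquad m=0,\ldots,n-1.
$$
As $V_0=1$, this proves \eqref{eq:chain} and \eqref{eq:main}.

Orthogonal images of $Q_n$ give equality. Conversely, equality in \eqref{eq:main} for some $j$ forces $V_1(P)=2n$, by \eqref{eq:chain}. For $m=0$, formulas \eqref{eq:deficit} and \eqref{eq:sigma-zero} read
\begin{equation}\label{eq:width}
  V_1(P)-2n=2\sum_G\delta_G\int_0^\infty\psi(t)\,\gamma_n\bigl(tG+N(G)\bigr)\dd t,
\end{equation}
and all the integrals are positive. Thus an admissible polytope has $V_1(P)=2n$ if and only if all $\delta_G$ vanish. We show by induction on $n$ that such a polytope is an orthogonal image of $Q_n$. This is clear for $n=1$, so let $n\geqslant2$.

All facet hyperplanes are tangent to $\B^n$. Hence the outer unit normal $u$ of a facet $F$ lies in $\relint F$. A face of codimension $k$ in $F$ has codimension $k+1$ in $P$, so its affine hull is at distance exactly $\sqrt k$ from $u$. By the induction hypothesis, applied to $F-u$, every facet is a cube of edge length two centered at its outer unit normal.

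Choose orthonormal coordinates in which one facet is $F=Q_{n-1}\times\{1\}$, and let $\varepsilon=\pm1$. The ridge $F\cap\{x_1=\varepsilon\}$ lies in a second facet. Its outer unit normal $u\neq e_n$ belongs to the span of $e_1,e_n$ and satisfies $\ip u{\varepsilon e_1+e_n}=1$, so $u=\varepsilon e_1$. This second facet is symmetric about $\varepsilon e_1$ and contains the points $(\varepsilon,\pm1,\ldots,\pm1,1)$. Therefore it also contains the points $(\varepsilon,\pm1,\ldots,\pm1,-1)$. We conclude that $Q_n\subseteq P$. The continuous functions $h_{Q_n}\leqslant h_P$ have the same Gaussian integral by \eqref{eq:first-moment}, and hence $P=Q_n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cube}]
We recall from \cite[Section~2]{Karasev} why $P=Q_N\cap L$ is admissible in $L$. The affine hull of a face of codimension $k$ is cut out of $L$ by equations of the form $x_i=\pm1$, and at least $k$ different coordinates must occur. All its points therefore have norm at least $\sqrt k$. Intrinsic volumes do not depend on the ambient space, so Theorem~\ref{thm:main} gives the inequality.

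In the case of equality, $P$ is a centered cube of edge length two, and its facet centers include an orthonormal basis of $L$. These are unit vectors on the boundary of $Q_N$, and hence are of the form $\pm e_i$. The converse is clear.
\end{proof}

\begin{corollary}\label{cor:further}
If $P\subset\R^n$ is admissible, then for all $r\geqslant0$ and $1\leqslant k\leqslant n$,
$$
  \vol_n(P+r\B^n)\geqslant\vol_n(Q_n+r\B^n),
  \qquad
  \Phi_{n-k}(P)\geqslant2^{n-k+1}\binom nk.
$$
\end{corollary}

\begin{proof}
The first inequality follows from \eqref{eq:steiner} and \eqref{eq:main}. The normal cone of a proper face $F$ lies in a halfspace of $E_F$, so $\gamma_F(N(F))\leqslant1/2$. By \eqref{eq:external}, $\Phi_{n-k}(P)\geqslant2V_{n-k}(P)$, which gives the second.
\end{proof}

\begin{remark}
Since $\Phi_{n-k}(Q_n)=2^n\binom nk$, the second bound has the right order in $n$ for every fixed $k$. For ridges it misses the conjectured value by a factor of two, because an exterior dihedral angle may exceed $\pi/2$. The next section recovers this factor.
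\end{remark}

\section{Spherical triangles and the ridge conjecture}\label{sec:ridge}

\noindent We deduce Theorem~\ref{thm:ridge} from the following inequality, which needs only the facet part of \eqref{eq:face-distance}.

\begin{proposition}\label{prop:ridge}
Let $n\geqslant3$, and let $P\subset\R^n$ be a polytope containing $\B^n$. Then
\begin{equation}\label{eq:ridge-linear}
  (\pi-2)\,\Phi_{n-2}(P)\geqslant4(\pi-3)\,V_{n-2}(P)+\frac{24}{n-2}\,V_{n-3}(P).
\end{equation}
\end{proposition}

In the proof, a ridge with exterior angle $\theta\in(0,\pi)$ receives the weight
$$
  w(\theta)=\pi-2-\frac{2(\pi-3)}\pi\,\theta.
$$
This affine function is chosen so that Lemma~\ref{lem:spherical} below is tight to first order at the octant. We also write
$$
  v(\beta)=w(2\arctan\beta)=\pi-2-a\arctan\beta,
  \qquad a=4-\frac{12}\pi=0.180\ldots
$$
The function $v$ is decreasing and convex on $[0,\infty)$, and
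\begin{equation}\label{eq:v}
  v(1)=1,\qquad v>4-\pi>\frac45,\qquad 0<a<\frac15.
\end{equation}

We need two elementary estimates. The first will reduce a spherical triangle to the equilateral one of the same area, and the second treats the equilateral case.

\begin{lemma}\label{lem:cosines}
Let $\xi_1,\xi_2,\xi_3>0$ and $\xi_1+\xi_2+\xi_3=3\xi<\pi$. Then
$$
  \cos\xi_1+\cos\xi_2+\cos\xi_3
  \geqslant3\cos\xi\left(\frac{\sin\xi_1\sin\xi_2\sin\xi_3}{\sin^3\xi}\right)^{2/5}.
$$
\end{lemma}

\begin{proof}
Denote the left-hand side by $\Gamma$. Increasing $\xi_3$ until the three angles sum to $\pi$ decreases $\Gamma$, and for such angles $\Gamma=1+4\prod_i\sin(\xi_i/2)$. Hence $\Gamma>1$.

For fixed $\xi$, the function $\log\Gamma-\frac25\sum_i\log\sin\xi_i$ therefore tends to infinity at the boundary of the open triangle of allowed triples, and so it attains a minimum. At a minimum point, the numbers $\sin\xi_i+\frac25\Gamma\cot\xi_i$ are equal for $i=1,2,3$. The function $s\mapsto\sin s+\frac25\Gamma\cot s$ is strictly decreasing on $(0,\pi)$, because
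$$
  \cos s\,\sin^2s\leqslant\frac2{3\sqrt3}<\frac25<\frac25\Gamma.
$$
Thus the minimum is attained at $\xi_1=\xi_2=\xi_3=\xi$, which is the assertion.
\end{proof}

\begin{lemma}\label{lem:equilateral}
Let $0<\xi<\pi/3$ and $\beta=\sqrt{3-4\sin^2\xi}$. Then
$$
  v(\beta)\,\beta\cot\xi\geqslant4-\frac{12}\pi\,\xi.
$$
\end{lemma}

\begin{proof}
Take $\beta\in(0,\sqrt3)$ as the variable, and put
$$
  d=\beta\cot\xi=\beta\sqrt{\frac{1+\beta^2}{3-\beta^2}},
  \qquad
  q=\beta+\frac1\beta+\frac{4\beta}{3-\beta^2},
  \qquad
  H=vd-4+\frac{12}\pi\,\xi.
$$
We must show that $H\geqslant0$. We have $H(0^+)=H(1)=0$, corresponding to $\xi=\pi/3$ and $\xi=\pi/4$. Differentiation gives
$$
  \xi'=-\frac d{1+\beta^2},
  \qquad
  d'=\frac{qd}{1+\beta^2},
  \qquad
  v'=-\frac a{1+\beta^2}.
$$
Since $a+12/\pi=4$, it follows that
$$
  H'=\frac{vd}{1+\beta^2}\,J,
  \qquad\text{where } J=q-\frac4v.
$$

The power series $4\beta/(3-\beta^2)=\frac43\beta+\frac49\beta^3+\cdots$ has nonnegative coefficients, so $q''\geqslant2\beta^{-3}+\frac83\beta>2$. By $v''\geqslant0$ and \eqref{eq:v}, we have $(4/v)''\leqslant8a^2/v^3<1$. Thus $J$ is strictly convex. Moreover,
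$$
  J(0^+)=+\infty,\qquad J(1)=0,\qquad J'(1)=4-2a>0.
$$
Hence there is $\beta_*\in(0,1)$ such that $J$ is positive on $(0,\beta_*)$, negative on $(\beta_*,1)$, and positive on $(1,\sqrt3)$. So $H$ increases from $H(0^+)=0$, then decreases to $H(1)=0$, and then increases again.
\end{proof}

\begin{lemma}[Spherical polygon estimate]\label{lem:spherical}
Let $C\subset\R^3$ be a pointed three-dimensional polyhedral cone, and let $\Omega$ be the area of the polygon that it cuts from the unit sphere. Let $\theta_i$ be the side lengths of this polygon, and let $\nu_i$ be the inner unit normals of the corresponding facets of $C$. Suppose that $c\in\R^3$ satisfies $\ip cu=1$ for every vertex $u$ of the polygon. Then
\begin{equation}\label{eq:spherical}
  \sum_iw(\theta_i)\ip c{\nu_i}\geqslant\frac6\pi\,\Omega.
\end{equation}
\end{lemma}

The point $c$ need not belong to $C$, so some terms may be negative.

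\begin{proof}
Cut the polygon into triangles by diagonals. Each diagonal occurs in two triangles, with the same length and opposite normals. Both sides of \eqref{eq:spherical} are therefore additive, and it suffices to treat a triangle.

Let its vertices be $u_i$, its angles $A_i$, and the opposite sides $\theta_i$, for $i=1,2,3$. Then $\Omega=A_1+A_2+A_3-\pi$. Put
$$
  \xi_i=A_i-\frac\Omega2,
  \qquad
  3\xi=\xi_1+\xi_2+\xi_3=\pi-\frac\Omega2.
$$
The triangle is a proper part of a lune of area $2A_i$, so $\xi_i>0$. With $S=(A_1+A_2+A_3)/2$, the half-side formula of spherical trigonometry \cite{Todhunter} states that
$$
  \tan^2\frac{\theta_1}2=\frac{-\cos S\,\cos(S-A_1)}{\cos(S-A_2)\cos(S-A_3)},
$$
and similarly for the other sides. Here $-\cos S=\sin3\xi$ and $\cos(S-A_i)=\sin\xi_i$. Thus
\begin{equation}\label{eq:half-side}
  \tan\frac{\theta_i}2=T\sin\xi_i,
  \qquad\text{where }
  T=\left(\frac{\sin3\xi}{\sin\xi_1\sin\xi_2\sin\xi_3}\right)^{1/2}.
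\end{equation}

Let $e$ and $e'$ be the unit tangent vectors at $u_3$ pointing toward $u_2$ and $u_1$. From $u_2=\cos\theta_1\,u_3+\sin\theta_1\,e$ we get $\ip ce=\tan(\theta_1/2)$, and likewise $\ip c{e'}=\tan(\theta_2/2)$. Also $e'=\cos A_3\,e+\sin A_3\,\nu_1$ and $A_3=\pi-\xi_1-\xi_2$. Therefore
$$
  \ip c{\nu_1}
  =T\,\frac{\sin\xi_2+\sin\xi_1\cos(\xi_1+\xi_2)}{\sin(\xi_1+\xi_2)}
  =T\cos\xi_1.
$$
By symmetry, the left-hand side of \eqref{eq:spherical} equals
$$
  \Lambda=T\sum_{i=1}^3v(T\sin\xi_i)\cos\xi_i.
$$

If $\xi_i<\xi_j$, then $\cos\xi_i>\cos\xi_j$, and $\sin\xi_i<\sin\xi_j$ because $\xi_i+\xi_j<\pi$. The triples $v(T\sin\xi_i)$ and $\cos\xi_i$ are thus similarly ordered. We apply Chebyshev's sum inequality, and then use that $v$ is convex and decreasing, that the sine is concave on $(0,\pi)$, and that $\sum_i\cos\xi_i>0$:
\begin{equation}\label{eq:chebyshev}
  \Lambda\geqslant T\Bigl(\frac13\sum_iv(T\sin\xi_i)\Bigr)\sum_i\cos\xi_i
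  \geqslant T\,v(T\sin\xi)\sum_i\cos\xi_i.
\end{equation}
Set
$$
  \beta=\left(\frac{\sin3\xi}{\sin\xi}\right)^{1/2}=\sqrt{3-4\sin^2\xi},
  \qquad
  \tau=\left(\frac{\sin^3\xi}{\sin\xi_1\sin\xi_2\sin\xi_3}\right)^{1/2}.
$$
Then $T\sin\xi=\beta\tau$, and $\tau\geqslant1$ by log-concavity of the sine. Lemma~\ref{lem:cosines} says that $\sum_i\cos\xi_i\geqslant3\tau^{-4/5}\cos\xi$. Hence \eqref{eq:chebyshev} gives
$$
  \Lambda\geqslant3\,\tau^{1/5}v(\beta\tau)\,\beta\cot\xi.
$$
The function $s\mapsto s^{1/5}v(s)$ is increasing, since \eqref{eq:v} implies
$$
  -\frac{sv'(s)}{v(s)}=\frac{as}{(1+s^2)v(s)}<\frac18<\frac15.
$$
Thus $\tau^{1/5}v(\beta\tau)\geqslant v(\beta)$, and Lemma~\ref{lem:equilateral} yields $\Lambda\geqslant12-36\xi/\pi=6\Omega/\pi$.
\end{proof}

We now use the classical method of inner parallel bodies (see \cite[Chapter~7]{Schneider}). The vector $c$ of Lemma~\ref{lem:spherical} will be the normal velocity of a face of codimension three.

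\begin{proof}[Proof of Proposition \ref{prop:ridge}]
Let $u_i$ be the outer unit facet normals of $P$, and let $h_i=h_P(u_i)\geqslant1$. For $0\leqslant t\leqslant1$, put
$$
  P_t=\{x\in\R^n:\ip x{u_i}\leqslant h_i-1+t\text{ for all }i\}.
$$
Then $P_1=P$, and $h_i\geqslant1$ gives
\begin{equation}\label{eq:inclusions}
  \frac st\,P_t\subseteq P_s\subseteq P_t,\qquad 0<s\leqslant t\leqslant1.
\end{equation}
In particular, $tP\subseteq P_t$, and the intrinsic volumes of $P_t$ are continuous on $(0,1]$. For a ridge $G$, let $\theta_G$ be the angle of its normal cone, so that $\gamma_G(N(G))=\theta_G/(2\pi)$. By \eqref{eq:external},
\begin{equation}\label{eq:W}
  W(t):=\sum_{G\in\cF_{n-2}(P_t)}w(\theta_G)\cH^{n-2}(G)
  =(\pi-2)\Phi_{n-2}(P_t)-4(\pi-3)V_{n-2}(P_t)
\end{equation}
for $t\in(0,1]$. Since $w>0$, we have $W\geqslant0$.

\emph{The derivative of $W$.} The sets $P_t$ are the horizontal slices of the polytope
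$$
  \widehat P=\{(x,t):0\leqslant t\leqslant1,\ x\in P_t\}.
$$
The heights of its vertices cut $(0,1)$ into finitely many open intervals. On each interval, the faces of $P_t$ are the slices of a fixed family of faces of $\widehat P$. Their sets of active constraints, and hence their normal cones, do not depend on $t$. The vertices of $P_t$ move affinely along edges of $\widehat P$, and $W$ is a polynomial on the interval.

Fix such an interval. For each face $F=F(t)$ of codimension three, choose one of its vertices $x_F(t)$ and put $c_F=p_Fx_F'(t)$. If the $i$th constraint is active on $F$, then $u_i\in E_F$ and $\ip{x_F(t)}{u_i}=h_i-1+t$, so $\ip{c_F}{u_i}=1$. These vectors $u_i$ generate $N(F)$. Thus Lemma~\ref{lem:spherical} applies to $N(F)\subset E_F$ and $c_F$, with $\Omega=4\pi\gamma_F(N(F))$.

The projection of a ridge $G=G(t)$ onto $\lin G$ is a polytope with fixed facet normals $\nu_{F,G}$ and support numbers $\ip{x_F(t)}{\nu_{F,G}}$. The derivative of the volume of a polytope with respect to a support number is the measure of the corresponding facet. Hence
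$$
  \frac{\mathrm d}{\mathrm dt}\cH^{n-2}(G)=\sum_{F\prec G}\cH^{n-3}(F)\ip{c_F}{\nu_{F,G}}.
$$
Summing over the ridges and using Lemma~\ref{lem:spherical}, \eqref{eq:external}, and \eqref{eq:inclusions}, we obtain
\begin{equation}\label{eq:W-derivative}
\begin{split}
  W'(t)&=\sum_{F\in\cF_{n-3}(P_t)}\cH^{n-3}(F)\sum_{G\succ F}w(\theta_G)\ip{c_F}{\nu_{F,G}}\\
  &\geqslant24\,V_{n-3}(P_t)\geqslant24\,t^{n-3}V_{n-3}(P).
\end{split}
\end{equation}

\emph{The jumps of $W$.} Let $K_i(t)=\{x\in P_t:\ip x{u_i}=h_i-1+t\}$. For $0<s<t\leqslant1$, the inequalities $\ip{u_i}{u_l}\leqslant1$ give
$$
  K_i(s)+(t-s)u_i\subseteq K_i(t).
$$
So if $K_i(s)$ is a facet of $P_s$, then $K_i(t)$ is a facet of $P_t$. Its relative boundary has at least the same measure, because surface area is monotone under inclusion of convex bodies. The sum of these measures over all facets is $2\Phi_{n-2}$. Hence $\Phi_{n-2}(P_t)$ is nondecreasing in $t$. By \eqref{eq:W}, the function $W$ is the sum of a nondecreasing function and a continuous one, so all its jumps are nonnegative.

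We may therefore integrate \eqref{eq:W-derivative} across the finitely many exceptional heights. Since $W\geqslant0$,
$$
  W(1)\geqslant24\,V_{n-3}(P)\int_0^1t^{n-3}\dd t=\frac{24}{n-2}\,V_{n-3}(P).
$$
In view of \eqref{eq:W}, this is \eqref{eq:ridge-linear}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ridge}]
An admissible polytope contains $\B^n$. By Proposition~\ref{prop:ridge} and Theorem~\ref{thm:main} (and $V_0=1$ if $n=3$),
$$
  (\pi-2)\,\Phi_{n-2}(P)
  \geqslant4(\pi-3)\,2^{n-2}\binom n2+\frac{24}{n-2}\,2^{n-3}\binom n3
  =(\pi-2)\,2^n\binom n2.
$$
Equality forces $V_{n-2}(P)=V_{n-2}(Q_n)$. As $n-2\geqslant1$, Theorem~\ref{thm:main} then shows that $P$ is an orthogonal image of $Q_n$. Conversely, $\Phi_{n-2}(Q_n)=2^n\binom n2$.
\end{proof}

Zwierzy\'nski \cite[Question~5.5]{Zwierzynski} asked for the largest integer $k_{\max}(n)$ such that the cube minimizes $\Phi_{n-k}$ among admissible polytopes for all $1\leqslant k\leqslant k_{\max}(n)$. Theorems~\ref{thm:main} and~\ref{thm:ridge} give $k_{\max}(n)\geqslant2$ for $n\geqslant3$. The regular $4$-simplex of inradius one is admissible and has smaller total edge length than $Q_4$ \cite[Proposition~5.1]{Zwierzynski}, so $k_{\max}(4)=2$. For $n\geqslant5$ we do not determine $k_{\max}(n)$. Corollary~\ref{cor:further} shows only that the cube is optimal in codimension $k$ up to the factor $2^{k-1}$.

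\begin{question}
Does $k_{\max}(n)$ tend to infinity with $n$?
\end{question}

\end{document}
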